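\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Yt}{\widetilde Y}

\title{Hybrid Atlas models by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Ichiba, Papathanakos, Banner,
Karatzas and Fernholz for the invariant distribution of a hybrid Atlas
model whose variances are linear in rank. An explicit antisymmetric matrix
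puts the generator in divergence form, and the formula follows by
integration by parts. Local times, multiple collisions and reflected
Brownian motion play no role. The ergodic theorem for the general model is
proved as well.
\end{abstract}

\section{Introduction}

A model of a large equity market should account for two observations. The
capital distribution curve, which plots market weight against rank on
logarithmic scales, changes little from one decade to the next \cite{F}.
Individual companies, however, are far from interchangeable: some stay near
the top for a long time, and most never get there. The Atlas models of
\cite{F,BFK}, whose coefficients depend on rank alone, account for the first
observation. The \emph{hybrid} Atlas models of Ichiba, Papathanakos, Banner,
Karatzas and Fernholz \cite{IPBKF} add a dependence on name, and account for
both.

The main result of \cite{IPBKF}, Theorem~2 there, concerns variances that
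are linear in rank. It gives the joint invariant law of the ranking and of
the gaps between consecutive log-capitalizations. The long-run capital
distribution, and the share of time that each company spends in each rank,
can be read off from this law.

We prove that theorem under its original hypotheses, working throughout with
the named coordinates. The idea is that \emph{a variance linear in rank is a
sum of pair interactions} $\operatorname{sgn}(y_j-y_i)$, and that each of
these is annihilated by $\partial_i+\partial_j$. Putting the same pair terms
off the diagonal of the diffusion matrix produces a matrix $A$ with
divergence-free rows. The generator then takes the form
\begin{equation}\label{eq:idea}
 \frac12\,e^{-V}\sum_{i,j}\partial_j\bigl(e^{V}A_{ij}\,\partial_i f\bigr)
\end{equation}
for a continuous, piecewise linear $V$, and $e^V$ is the invariant density.
This structure survives mollification of $A$ and $V$, so the computation can
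be done with smooth functions.

\subsection*{Relation to earlier work}

The proof in \cite{IPBKF} passes to the ranked process by a formula of
Banner and Ghomrasni \cite{BG}, and eliminates the local times of triple
collisions by comparison with Bessel processes. It then constructs boundary
measures, derives a basic adjoint relationship as a necessary condition for
stationarity, and solves it by means of the skew-symmetry theory of Harrison
and Williams \cite{HWa,HWb}. Existence and uniqueness of the invariant law
come from a criterion of Khas'minskii. None of these results is used here.
The one substantial theorem that we quote is that of Bass and Pardoux
\cite{BP}, which is needed to define the model in the first place.

With equal variances, a purely rank-based model is a gradient diffusion and
has a Gibbs invariant density; see Pal and Pitman \cite{PP} and Jourdain and
Malrieu \cite{JM}. Our argument extends this approach to linear variances, a
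case that Reygner's survey \cite{R} still refers to the theory of reflected
Brownian motion. Closest in spirit is the work of O'Connell and Ortmann
\cite{OO}, who replace reflection by a smooth potential and verify a
product-form density by calculus. Their processes have constant covariance
and do not keep track of names.

Representing a nonreversible generator as in \eqref{eq:idea}, with a
nonsymmetric matrix, is a known device; see Osada \cite{O} and Ma, Chen and
Fox \cite{MCF}. What appears to be new is the matrix \eqref{eq:A} and its
use for rank-based diffusions. The auxiliary arguments follow familiar
patterns: stability of martingale problems \cite[Chapter~11]{SV} and the
zero--one law for Harris recurrent processes \cite[Chapter~17]{MT}. We give
their proofs. The summation by parts \eqref{eq:inward} is taken from
\cite{IPBKF}.

\subsection*{Preview}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:erg} proves the
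ergodic theorem (Theorem~1 of \cite{IPBKF}), and Section~\ref{sec:inv}
proves the main theorem. An approximation lemma is proved in the Appendix.

\subsection*{Notation}

Fix $n\ge2$ and let $\Sigma_n$ be the set of permutations of
$\{1,\dots,n\}$. For $y\in\R^n$, the permutation $\p^y$ lists the
coordinates in decreasing order, $y_{\p^y(1)}\ge\dots\ge y_{\p^y(n)}$, with
the smaller index first in case of a tie. The \emph{chambers} are the sets
$\mathcal R_\p=\{y:\p^y=\p\}$, and the \emph{gaps} are
\[
 z_k(y)=y_{\p^y(k)}-y_{\p^y(k+1)},\qquad 1\le k\le n-1 .
\]
The \emph{walls} are the hyperplanes $\{y_i=y_j\}$, $i\ne j$, and
$N_\eps=\{y:\min_{i\neq j}|y_i-y_j|<\eps\}$ is a neighborhood of their
union. We write $\one=(1,\dots,1)'$ and $\Pi=\one^\perp$, and denote by
$\widetilde y$ the orthogonal projection of $y$ on $\Pi$. A function on
$\R^n$ is \emph{$\one$-invariant} if it depends on $y$ only through
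$\widetilde y$. Integrals over $\Pi$ are taken with respect to
$(n-1)$-dimensional Lebesgue measure.

\section{Model}\label{sec:model}

The data are rank-based growth rates $g_k$ and volatilities $\sigma_k>0$,
name-based growth rates $\gamma_i$, a common growth rate $\gamma$, and a
matrix $\rho=(\rho_{ij})$ of name-based correlations. The vector $Y$ of
log-capitalizations solves
\begin{equation}\label{eq:model}
 dY(t)=\bigl(b(Y(t))+\gamma\one\bigr)\,dt+S(Y(t))\,dW(t),
\end{equation}
where $W$ is an $n$-dimensional Brownian motion and, on the chamber
$\mathcal R_\p$,
\[
 b_{\p(k)}=g_k+\gamma_{\p(k)},\qquad
 S=\operatorname{diag}\bigl(\sigma_{\p^{-1}(1)},\dots,
 \sigma_{\p^{-1}(n)}\bigr)+\rho .
\]
Subtracting $\gamma t$ from every coordinate changes neither the ranks nor
the centered process $\Yt$, so we take $\gamma=0$. Put
\[
 \beta_{\p,k}=-\sum_{\ell=1}^k\bigl(g_\ell+\gamma_{\p(\ell)}\bigr),
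 \qquad 0\le k\le n,
\]
so that $\beta_{\p,0}=0$ and $b_{\p(k)}=\beta_{\p,k-1}-\beta_{\p,k}$ on
$\mathcal R_\p$. The following conditions are (2.2), (2.3) and (3.3) of
\cite{IPBKF}, and are in force throughout.

\begin{assumption}
For every $\p\in\Sigma_n$, the value of $S$ on $\mathcal R_\p$ is positive
definite, $\beta_{\p,n}=0$, and $\beta_{\p,k}>0$ for $1\le k\le n-1$.
\end{assumption}

In particular $b$ takes values in $\Pi$, and $SS'\ge\kappa I$ for some
$\kappa>0$. For $x\in\Pi$ we have
$\sum_kz_k(x)=\max_ix_i-\min_ix_i\ge|x|/\sqrt n$. Summation by parts
therefore gives a constant $c>0$ with
\begin{equation}\label{eq:inward}
 \langle x,b(x)\rangle=-\sum_{k=1}^{n-1}\beta_{\p^x,k}\,z_k(x)\le-c|x|,
 \qquad x\in\Pi .
\end{equation}

Bass and Pardoux \cite{BP} show that a martingale problem on $\R^n$ is well
posed if the drift is bounded and measurable, and the diffusion matrix is
constant and nonsingular on each of finitely many polyhedra that partition
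the space. Hence \eqref{eq:model} has, for every initial law, a weak
solution that is unique in law, and the solutions form a strong Markov
family \cite[Chapter~6]{SV}. Since $b$ and $S$ are $\one$-invariant, $\Yt$
is a strong Markov process on $\Pi$. We write $\PP_x$ for its law when it
starts from $x$.

Changing the coefficients near the walls has little effect on the solution.

\begin{lemma}\label{lem:approx}
For $m\ge1$, let $Y^m$ be a weak solution of
$dY^m=b_m(Y^m)\,dt+S_m(Y^m)\,dW$, where the coefficients are measurable and
bounded uniformly in $m$, and $S_mS_m'\ge\kappa I$ for a fixed $\kappa>0$.
Suppose that $(b_m,S_m)=(b,S)$ outside $N_{\eps_m}$, where $\eps_m\to0$, and
that the law of $Y^m(0)$ converges weakly to $\pi$. Then $Y^m$ converges in
law to the solution of \eqref{eq:model} with initial law $\pi$.
\end{lemma}

The proof is in the Appendix.

\section{Ergodicity}\label{sec:erg}

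\begin{theorem}\label{thm:erg}
The process $\Yt$ has exactly one invariant probability measure $\mu$. For
every $x\in\Pi$ and every bounded measurable $f:\Pi\to\R$,
\begin{equation}\label{eq:slln}
 \lim_{T\to\infty}\frac1T\int_0^Tf(\Yt(t))\,dt=\int_\Pi f\,d\mu,
 \qquad \PP_x\text{-a.s.}
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the generator of $\Yt$. Choose $x_0\in\Pi$ so that, with
$r(x)=|x-x_0|$, the ball $U=\{x\in\Pi:r(x)<2\}$ meets no wall. Let
$B=\{x\in\Pi:r(x)\le1\}$, and let $\tau$ be the hitting time of $B$.

\emph{Step 1: $\tau$ is finite.} On $\{r\ge1\}$ we have
$\mathcal Lr=\langle x-x_0,b\rangle/r+O(1/r)$. By \eqref{eq:inward}, there
are $C,R>0$ such that $\mathcal Lr\le C$ on $\{r\ge1\}$ and
$\mathcal Lr\le-c/2$ on $\{r\ge R\}$. For $K$ large,
\[
 \mathcal Le^{-Kr}\ge\bigl(\tfrac12\kappa K^2-CK\bigr)e^{-Kr}\ge e^{-Kr}
 \qquad\text{on }\{r\ge1\}.
\]
Thus $F=r+(C+c/2)e^{KR}(1-e^{-Kr})$ is nonnegative and satisfies
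$\mathcal LF\le-c/2$ on $\{r\ge1\}$. It\^o's formula gives
$\E_x\tau\le2F(x)/c<\infty$.

\emph{Step 2: a zero--one law.} Until it leaves $U$, the process is a
nondegenerate Brownian motion in $\Pi$ with constant drift. The transition
density of this motion, killed on leaving $U$, is continuous and strictly
positive on $U\times U$ at time $1$. So there is $\delta>0$ such that
$\PP_x(\Yt(1)\in\cdot)\ge\delta\,\upsilon(\cdot)$ for all $x\in B$, where
$\upsilon$ is the uniform distribution on $B$.

Let $\Gamma$ be an event invariant under all time shifts, and put
$h(x)=\PP_x(\Gamma)$. Passing to the complement if necessary, assume
$\int h\,d\upsilon\ge1/2$. The Markov property at time $1$ gives
$h\ge\delta/2$ on $B$, and the strong Markov property at $\tau$ then gives
$h\ge\delta/2$ everywhere. But $h(\Yt(k))=\PP_x(\Gamma\mid\mathcal F_k)$
converges a.s.\ to the indicator of $\Gamma$ as $k\to\infty$, so
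$h\equiv1$. Hence a shift-invariant event has probability $0$ under every
$\PP_x$, or probability $1$ under every $\PP_x$.

\emph{Step 3: uniqueness and \eqref{eq:slln}.} Let $\mu$ be any invariant
probability measure. By Birkhoff's theorem, the limit in \eqref{eq:slln}
exists $\PP_\mu$-a.s.\ and has mean $\int f\,d\mu$. It is shift invariant,
hence a.s.\ constant by Step~2. The shift-invariant event in
\eqref{eq:slln} thus has probability $1$ under $\PP_\mu$, and so under every
$\PP_x$. As the left side of \eqref{eq:slln} does not involve $\mu$, there
is at most one such measure.

\emph{Step 4: existence.} (The main theorem does not need this step.) By
\eqref{eq:inward}, $\mathcal L|x|^2\le C'-2c|x|$ for a constant $C'$. Hence
$T^{-1}\int_0^T\E_0|\Yt(t)|\,dt\le C'/(2c)$, and the time-averaged laws of
$\Yt$ under $\PP_0$ are tight. Lemma~\ref{lem:approx}, with
$(b_m,S_m)=(b,S)$, shows that $\PP_x$ is weakly continuous in $x$. By the
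Krylov--Bogoliubov argument, every limit point of the time-averaged laws as
$T\to\infty$ is invariant.
\end{proof}

\section{Invariant measure}\label{sec:inv}

Let $\Xi(t)=(z_k(Y(t)))_{1\le k\le n-1}$ be the gap process and
$\mathfrak P_t=\p^{Y(t)}$ the ranking. A point of $\Pi$ is determined by its
gaps and its ranking, so $(\Xi,\mathfrak P)$ is simply $\Yt$ in other
coordinates. We now impose condition (5.8) of \cite{IPBKF}: for some
$\eta\in\R$,
\begin{equation}\label{eq:linear}
 \rho=0,\qquad \sigma_{k+1}^2-\sigma_k^2=2\eta\quad(1\le k\le n-1).
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:linear} holds, and define
$\lambda_\p=(\lambda_{\p,k})_{1\le k\le n-1}$ by
\[
 \lambda_{\p,k}
 =\frac{-4\sum_{\ell=1}^k(g_\ell+\gamma_{\p(\ell)})}
       {\sigma_k^2+\sigma_{k+1}^2}
 =\frac{4\beta_{\p,k}}{\sigma_k^2+\sigma_{k+1}^2}.
\]
The unique invariant distribution of $(\Xi,\mathfrak P)$ is given on
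$\R_+^{n-1}\times\Sigma_n$ by
\begin{equation}\label{eq:nu}
 \nu(dz\times\{\p\})=Z^{-1}e^{-\langle\lambda_\p,z\rangle}\,dz,
 \qquad Z=\sum_{\q\in\Sigma_n}\prod_{k=1}^{n-1}\lambda_{\q,k}^{-1}.
\end{equation}
In particular, the invariant density of $\Xi$ is
$Z^{-1}\sum_{\p\in\Sigma_n}e^{-\langle\lambda_\p,z\rangle}$.
\end{theorem}

\subsection{The potential and the matrix}

Define the $\one$-invariant function
\[
 V(y)=-\sum_{k=1}^{n-1}\lambda_{\p^y,k}\,z_k(y).
\]
The number $\lambda_{\p,k}$ depends only on the set
$I=\{\p(1),\dots,\p(k)\}$. Call it $\lambda(I)$, and give $\lambda$ the
value $0$ on the empty set and on the full set. Then
\[
 V(y)=-\int_\R\lambda(\{i:y_i>u\})\,du .
\]
Moving one coordinate by $h$ changes the integrand only on an interval of
length $|h|$, so $V$ is Lipschitz on $\R^n$. As in \eqref{eq:inward},
$V(x)\le-c'|x|$ on $\Pi$ for some $c'>0$.

Next, let $s_{ij}(y)=\operatorname{sgn}(y_j-y_i)$ for $i\ne j$, and define
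the matrix $A(y)$ by
\begin{equation}\label{eq:A}
 A_{ij}=\eta\,s_{ij}\quad(i\neq j),\qquad
 A_{ii}=\frac{\sigma_1^2+\sigma_n^2}{2}+\eta\sum_{j\ne i}s_{ij}.
\end{equation}

\begin{lemma}\label{lem:alg}
Off the walls, $A_{ii}=S_{ii}^2$ for all $i$, and $A\nabla V=2b$.
\end{lemma}

\begin{proof}
Work in the interior of $\mathcal R_\p$, drop the subscript $\p$, and set
$\lambda_0=\lambda_n=0$. Let $i=\p(k)$. Then $s_{i,\p(\ell)}$ equals $1$ for
$\ell<k$ and $-1$ for $\ell>k$, so
\[
 A_{ii}=\sigma_1^2+(n-1)\eta+(k-1)\eta-(n-k)\eta=\sigma_k^2 .
\]
Since $\partial_{\p(\ell)}V=\lambda_{\ell-1}-\lambda_\ell$, the sums over
$\ell<k$ and over $\ell>k$ telescope:
\begin{align*}
 (A\nabla V)_i
 &=\sigma_k^2(\lambda_{k-1}-\lambda_k)-\eta\lambda_{k-1}-\eta\lambda_k\\
 &=(\sigma_k^2-\eta)\lambda_{k-1}-(\sigma_k^2+\eta)\lambda_k
  =2\beta_{k-1}-2\beta_k=2b_i .
\end{align*}
Here we used
$\sigma_\ell^2+\eta=\sigma_{\ell+1}^2-\eta
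=(\sigma_\ell^2+\sigma_{\ell+1}^2)/2$ for $1\le\ell\le n-1$, together with
$\beta_0=\beta_n=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We show that $\mu(dx)\propto e^{V(x)}dx$ is invariant for $\Yt$.

\emph{Step 1: smoothing.} Let $A^\eps$, $s_{ij}^\eps$ and $V^\eps$ be the
convolutions of $A$, $s_{ij}$ and $V$ with a smooth probability density
supported in $\{|y|<\eps/2\}$. Consider the diffusion
\begin{equation}\label{eq:smooth}
 dY_i^\eps=\tfrac12\bigl(A^\eps\nabla V^\eps\bigr)_i(Y^\eps)\,dt
 +\sqrt{A_{ii}^\eps(Y^\eps)}\,dW_i,\qquad 1\le i\le n .
\end{equation}
Its coefficients are $\one$-invariant and bounded uniformly in $\eps$, and
$A_{ii}^\eps\ge\min_k\sigma_k^2$. For fixed $\eps$ they are smooth, with
bounded derivatives of all orders. Since $A$ and $\nabla V$ are constant in
the interior of each chamber, Lemma~\ref{lem:alg} shows that the
coefficients agree with $(b,S)$ outside $N_\eps$.

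Now $s_{ij}^\eps=-s_{ji}^\eps$, and $s^\eps_{ij}$ depends only on
$y_j-y_i$. Consequently
\[
 \sum_{i,j}A_{ij}^\eps\,\partial_i\partial_jf
 =\sum_iA_{ii}^\eps\,\partial_i^2f,
 \qquad
 \sum_j\partial_jA_{ij}^\eps
 =\eta\sum_{j\ne i}(\partial_i+\partial_j)s_{ij}^\eps=0 .
\]
By the product rule, the generator $L^\eps$ of \eqref{eq:smooth} satisfies
\begin{equation}\label{eq:div}
 2e^{V^\eps}L^\eps f
 =\sum_{i,j}\partial_j\bigl(e^{V^\eps}A_{ij}^\eps\,\partial_if\bigr).
\end{equation}

\emph{Step 2: integration by parts.} Take $f\in C_c^\infty(\Pi)$, and let
$u(t,y)$ be the expectation of $f(\Yt^\eps(t))$ when $Y^\eps(0)=y$. This
function is $\one$-invariant in $y$. Because the coefficients are smooth
with bounded derivatives, Kolmogorov's backward equation applies
\cite[Chapter~5, \S\S5--6]{Fr}: $u$ is of class $C^{1,2}$, its first two
spatial derivatives grow at most polynomially, locally uniformly in $t$, and
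$\partial_tu=L^\eps u$. Since $e^{V^\eps}$ decays exponentially on $\Pi$,
\eqref{eq:div} gives
\[
 \frac{d}{dt}\int_\Pi u\,e^{V^\eps}dx
 =\frac12\sum_{i,j}\int_\Pi
 \partial_j\bigl(e^{V^\eps}A_{ij}^\eps\,\partial_iu\bigr)\,dx=0 .
\]
Each integral on the right vanishes because, on $\one$-invariant functions,
$\partial_j$ is the derivative along the vector $\widetilde e_j\in\Pi$,
where $e_j$ is the $j$th unit vector. Thus, if $Y^\eps(0)$ has the law
$\mu^\eps(dx)\propto e^{V^\eps(x)}dx$ on $\Pi$, then $\Yt^\eps(t)$ has the
law $\mu^\eps$ for every $t$.

\emph{Step 3: the limit.} As $V$ is Lipschitz, $V^\eps\to V$ uniformly, and
so $\mu^\eps\to\mu$. By Lemma~\ref{lem:approx}, $Y^\eps$ converges in law to
the solution $Y$ of \eqref{eq:model} with initial law $\mu$. Therefore
$\Yt(t)$ has the law $\mu$ for every $t$. Theorem~\ref{thm:erg} shows that
there is no other invariant law.

Finally, the gap map sends $\Pi\cap\mathcal R_\p$ linearly and bijectively
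onto $\R_+^{n-1}$, up to null sets. Its Jacobian has the same absolute value
for every $\p$, since permutations of the coordinates are isometries of
$\Pi$. On this chamber $V=-\langle\lambda_\p,z\rangle$, so the image of
$\mu$ is \eqref{eq:nu}.\qed

\subsection{Average occupation times}

Applying \eqref{eq:slln} to the indicator of a chamber, and integrating
\eqref{eq:nu} in $z$, recovers Corollary~4 of \cite{IPBKF}.

\begin{corollary}
Under \eqref{eq:linear}, and from any starting point, the long-run fraction
of time that $Y$ spends in $\mathcal R_\p$ is almost surely
$\theta_\p=Z^{-1}\prod_{k=1}^{n-1}\lambda_{\p,k}^{-1}$. The fraction of time
during which company $i$ holds rank $k$ is $\sum_{\p:\,\p(k)=i}\theta_\p$.
\end{corollary}

\appendix
\section{Appendix: Proof of Lemma~\ref{lem:approx}}

The coefficients are uniformly bounded and the initial laws converge, so the
laws of the $Y^m$ on $C([0,\infty);\R^n)$ are tight. Let $\QQ$ be their
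limit along a subsequence. By uniqueness in law, it suffices to show that
$\QQ$ solves the martingale problem for the generator $L$ of
\eqref{eq:model}.

We first bound the time spent near the walls. For $i\neq j$, the process
$D=Y_i^m-Y_j^m$ has bounded drift and $d\langle D\rangle\ge2\kappa\,dt$. The
function $\psi(v)=(v^2+\eps^2)^{1/2}$ is convex, with $|\psi'|\le1$
everywhere and $\psi''\ge1/(3\eps)$ on $(-\eps,\eps)$. Apply It\^o's formula
to $\psi(D)$, use $\psi(D(t))-\psi(D(0))\le|D(t)-D(0)|$, and sum over pairs.
This yields
\begin{equation}\label{eq:walls}
 \E\int_0^t1_{N_\eps}(Y^m(s))\,ds\le C_t\,\eps,
\end{equation}
with $C_t$ independent of $m$ and $\eps$. Since $N_\eps$ is open, the
integral is a lower semicontinuous function of the path, and the same bound
holds under $\QQ$. Hence $\QQ$-almost every path spends zero time on the
walls.

Now fix $f\in C_c^\infty(\R^n)$, times $s<t$, and a bounded continuous
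function $\Phi$ of the path up to time $s$. Set
\[
 \Psi(\omega)=\Phi(\omega)\Bigl(f(\omega(t))-f(\omega(s))
 -\int_s^tLf(\omega(v))\,dv\Bigr).
\]
The function $Lf$ is bounded, and continuous off the walls. So $\Psi$ is
bounded and continuous at $\QQ$-almost every path, and
$\E\Psi(Y^m)\to\int\Psi\,d\QQ$ along the subsequence. If $L$ is replaced by
the generator $L_m$ of $Y^m$, the expectation is zero. Moreover, $L_mf-Lf$
is uniformly bounded and vanishes outside $N_{\eps_m}$, so \eqref{eq:walls}
gives $\E\Psi(Y^m)=O(\eps_m)$. Therefore $\int\Psi\,d\QQ=0$, as required.\qed

\end{document}
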